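\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{Tr}
\numberwithin{equation}{section}

\title[A recurrence for polyharmonic hypersurfaces]{A recurrence for polyharmonic hypersurfaces in pseudo-Riemannian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branding, Montaldo, Oniciuc and Ratto characterised the $r$-harmonic hypersurfaces of a pseudo-Riemannian space form among those for which the mean curvature and $\trace A^2$ are constant, $A$ being the shape operator. We give a short proof of their criterion directly from the definition of the $r$-energy. The first variations of consecutive energies satisfy a linear recurrence, so that neither the general formula for the $r$-tension field nor a distinction between even and odd $r$ is needed. The argument applies in any codimension, provided that the tension field is an eigensection of the rough Laplacian. It also corrects the original statement in one case: in a non-flat space form, the condition $\trace A^2=0$ yields proper $r$-harmonicity for $r\geq4$, but not for $r=3$.
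\end{abstract}

\maketitle

\section{Introduction}\label{Sec-intro}

A smooth map $\varphi:(M^m,g)\to(N^n,h)$ is \textit{harmonic} when it is stationary for the \textit{energy}
\[
E_1(\varphi)=\frac12\int_M\langle d\varphi,d\varphi\rangle\,dv_g\,,
\]
that is, when its \textit{tension field} $\tau=-d^*d\varphi$ is zero (see \cite{EL}). The rough Laplacian $\overline\Delta=d^*d$ of $\varphi^{-1}TN$ produces energies of every higher order:
\begin{equation}\label{eq-energies}
\begin{split}
E_{2s}(\varphi)&=\frac12\int_M\langle\overline\Delta^{s-1}\tau,\overline\Delta^{s-1}\tau\rangle\,dv_g\,,\\
E_{2s+1}(\varphi)&=\frac12\int_M\langle d\overline\Delta^{s-1}\tau,d\overline\Delta^{s-1}\tau\rangle\,dv_g\qquad(s\geq1)\,.
\end{split}
\end{equation}
A critical point of $E_r$ is called \textit{$r$-harmonic} (\textit{biharmonic} if $r=2$, \textit{triharmonic} if $r=3$), and \textit{proper} if $\tau\not\equiv0$. The same words are used for a submanifold when they apply to its isometric immersion.

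For Riemannian hypersurfaces of constant mean curvature (CMC), Montaldo, Oniciuc and Ratto found the following criterion.

\begin{theorem}[\cite{MOR}]\label{Th-Riemannian}
Let $r\geq3$. A hypersurface of a Riemannian space form $N^{m+1}(c)$ with constant mean curvature $\alpha\neq0$ and constant $\|A\|^2$ is $r$-harmonic exactly when
\[
\|A\|^4-mc\,\|A\|^2-(r-2)m^2c\,\alpha^2=0\,.
\]
\end{theorem}

The main theorem of Branding, Montaldo, Oniciuc and Ratto in \cite{BMOR} extends this criterion to indefinite metrics. Both papers start from the general Euler--Lagrange operator of $E_r$, due to Wang \cite{Wang} and Maeta \cite{Maeta}. That operator has one expression for even $r$ and another for odd $r$. Each contains a sum of curvature terms whose length grows with $r$, and each has its own derivation (see \cite[Section~2]{Maeta}). In \cite{BMOR, MOR} the even expression is evaluated term by term, and the odd computation is omitted. Balado-Alves \cite{BA} relies on the same operator in complex space forms. Arguments which work with the functional itself are available for hyperspheres and Clifford tori \cite{BMOR-energy, MR}, where they depend on the symmetry of these examples.

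The purpose of this note is to prove the pseudo-Riemannian criterion without the Wang--Maeta operator and without any symmetry. We compare the first variation of $E_{r+1}$ with that of $E_r$. If $\overline\Delta\tau=\lambda\tau$, one integration by parts gives a recurrence between them, and one evaluation of the curvature tensor gives its initial data. We use no earlier result on biharmonic or polyharmonic maps.

Section~\ref{Sec-preliminaries} fixes the notation. The results are stated in Section~\ref{Sec-results} and proved in Section~\ref{Sec-proofs}. Appendix~\ref{Appendix} contains the details of an example which shows that the statement in \cite{BMOR} has to be amended for $r=3$.

\section{Pseudo-Riemannian hypersurfaces, the operator $D$ and $r$-harmonicity}\label{Sec-preliminaries}

For the background we refer to \cite{ONeill}. All metrics are nondegenerate, of arbitrary index, and $\{e_i\}_{i=1}^m$ is a local frame on $M$ with $\langle e_i,e_j\rangle=\varepsilon_i\delta_{ij}$, $\varepsilon_i=\pm1$. With the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, a space form $N^n_t(c)$ of dimension $n$, index $t$ and curvature $c$ satisfies
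\begin{equation}\label{eq-curvature}
R^N(X,Y)Z=c\,\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y\big)\,.
\end{equation}

Let $M^m$ be a nondegenerate hypersurface of $N^{m+1}_t(c)$, with local unit normal $\eta$ and $\varepsilon=\langle\eta,\eta\rangle=\pm1$. Its shape operator $A$ is self-adjoint, and the formulas of Gauss, Weingarten and Codazzi read
\begin{gather*}
\nabla^N_XY=\nabla_XY+\varepsilon\langle AX,Y\rangle\eta\,,\qquad \nabla^N_X\eta=-AX\,,\\
(\nabla_XA)Y=(\nabla_YA)X\,.
\end{gather*}
The mean curvature is $\alpha=(\varepsilon/m)\trace A$, and $\tau=m\alpha\,\eta$. In any codimension, the tension field of an isometric immersion is the trace of its second fundamental form, and so it is normal.

Next, let $\varphi:M\to N$ be any smooth map. For a section $W$ of $\varphi^{-1}TN$ and $1$-forms $\omega,\omega'$ with values in $\varphi^{-1}TN$, we write $dW=\nabla^\varphi W$, $\langle\omega,\omega'\rangle=\sum_i\varepsilon_i\langle\omega(e_i),\omega'(e_i)\rangle$ and
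\begin{equation}\label{eq-codifferential}
d^*\omega=-\sum_i\varepsilon_i\Big(\nabla^\varphi_{e_i}\big(\omega(e_i)\big)-\omega(\nabla_{e_i}e_i)\Big)\,.
\end{equation}
The Leibniz rule gives
\begin{equation}\label{eq-divergence}
\langle dW,\omega\rangle-\langle W,d^*\omega\rangle=\operatorname{div}\langle W,\omega(\cdot)\rangle\,.
\end{equation}
On the orthogonal sum $F=\varphi^{-1}TN\oplus(T^*M\otimes\varphi^{-1}TN)$, let $D$ be the operator which acts as $d$ on the first summand and as $d^*$ on the second. By \eqref{eq-divergence},
\begin{equation}\label{eq-parts}
\int_M\langle DS,T\rangle\,dv_g=\int_M\langle S,DT\rangle\,dv_g
\end{equation}
for all sections $S,T$ of $F$ such that $S$ has compact support. We put $T_r=D^{r-1}d\varphi$, so that
\[
T_1=d\varphi\,,\quad T_2=-\tau\,,\quad T_3=-d\tau\,,\quad T_4=-\overline\Delta\tau\,,\quad\ldots
\]
The two definitions \eqref{eq-energies} then become one:
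\[
E_r(\varphi)=\frac12\int_M\langle T_r,T_r\rangle\,dv_g\,.
\]
This notation is modelled on the energies of Eells and Sampson \cite{ES}, where $d+d^*$ acts on forms of all degrees.

Finally, $M$ need not be compact. As usual, a \textit{variation} $\varphi_u$ of $\varphi=\varphi_0$ agrees with $\varphi$ outside a compact set $K$, the metric $g$ is kept fixed, and the energies are integrated over a relatively compact neighbourhood of $K$. A dot denotes the derivative at $u=0$. The variation field $V=\dot\varphi$ can be any compactly supported section of $\varphi^{-1}TN$, as one sees by taking $\varphi_u=\exp(uV)$. The \textit{$r$-tension field} $\tau_r$ is characterised by
\begin{equation}\label{eq-def-tau-r}
\dot E_r=-\int_M\langle V,\tau_r\rangle\,dv_g\qquad\text{for all variations.}
\end{equation}
Since $h$ is nondegenerate, \eqref{eq-def-tau-r} determines $\tau_r$, and $\varphi$ is $r$-harmonic if and only if $\tau_r=0$.

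\section{Statement of the results}\label{Sec-results}

We begin with the criterion of \cite[Theorem~3.5]{BMOR}, with the case $r=3$ amended as explained in Remark~\ref{Rem-r=3}. There is no restriction on the index, and $A$ need not be diagonalizable.

\begin{theorem}\label{Th-main}
Let $M^m$ be a nondegenerate hypersurface of $N^{m+1}_t(c)$ with constant mean curvature $\alpha\neq0$ and constant $\trace A^2$. Consider the equation
\begin{equation}\label{eq-criterion}
\varepsilon\,(\trace A^2)^2-mc\,\trace A^2-(r-2)m^2c\,\alpha^2=0\,.
\end{equation}
\begin{itemize}
\item[(i)] $M^m$ is proper biharmonic if and only if $\varepsilon\trace A^2=mc$.
\item[(ii)] $M^m$ is proper triharmonic if and only if \eqref{eq-criterion} holds with $r=3$.
\item[(iii)] For $r\geq4$, $M^m$ is proper $r$-harmonic if and only if $\trace A^2=0$ or \eqref{eq-criterion} holds.
\end{itemize}
\end{theorem}

Part (i) goes back to Sasahara \cite{Sasahara} for surfaces and to Liu and Du \cite{LD} in general. In the Riemannian case $\varepsilon=1$ and $\trace A^2=\|A\|^2>0$, so Theorem~\ref{Th-main} contains Theorem~\ref{Th-Riemannian}.

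The hypotheses on $\alpha$ and $\trace A^2$ serve to make $\tau$ an eigensection of $\overline\Delta$. Once this is known, the codimension plays no role:

\begin{theorem}\label{Th-eigen}
Let $\varphi:M^m\to N^n_t(c)$ be an isometric immersion such that $\overline\Delta\tau=\lambda\tau$ for a real constant $\lambda$. Then $\tau_2=(\lambda-mc)\,\tau$ and
\begin{equation}\label{eq-tau-r}
\tau_r=\lambda^{r-3}\Big(\lambda^2-mc\,\lambda-(r-2)\,c\,\langle\tau,\tau\rangle\Big)\,\tau\qquad(r\geq3)\,,
\end{equation}
where $\lambda^0=1$ even if $\lambda=0$.
\end{theorem}

\begin{remark}\label{Rem-r=3}
In \cite[Theorem~3.5]{BMOR} the alternative in (iii) is asserted for every $r\geq3$. However, the condition $\trace A^2=0$ comes from the factor $\lambda^{r-3}$ in \eqref{eq-tau-r}, which is absent for $r=3$. The two statements differ only when $r=3$, $c\neq0$ and $\trace A^2=0$, and Example~\ref{Example} shows that the original one fails in that case. Part (ii) agrees with the triharmonic system obtained later in \cite{BMOR}, in the proof of Theorem~3.15.
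\end{remark}

\begin{example}\label{Example}
For each $\theta\in(0,\pi/2)$, the anti-de Sitter space $\mathbb H^3_1$ of curvature $-1$ contains a Lorentzian surface with
\begin{equation}\label{eq-example}
\varepsilon=1\,,\qquad\alpha=\cos\theta\,,\qquad\trace A^2=2\cos2\theta\,.
\end{equation}
These are the \textit{complex circles} of Magid \cite{Magid} (see Appendix~\ref{Appendix}). For them, the left side of \eqref{eq-criterion} equals $4\cos^2\theta\,(2\cos2\theta+r-2)$. If $\theta=\pi/4$, then $\trace A^2=0$ but $\tau_3=2\tau\neq0$. This surface is therefore $r$-harmonic for all $r\geq4$ and is not triharmonic. Accordingly, case (1) of \cite[Theorem~3.18]{BMOR}, which also enters item (6) of \cite[Theorem~3.20]{BMOR}, requires $r\geq4$. Case (2) of Theorem~3.18 corresponds to $\theta=\pi/3$, $r=3$ and is unaffected.
\end{example}

\section{Proofs}\label{Sec-proofs}

We need two standard lemmas, which we prove for completeness. The identity in the first one is also used in \cite{BMOR, MOR}.

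\begin{lemma}\label{Lemma-normal}
On a nondegenerate CMC hypersurface of $N^{m+1}_t(c)$ we have $\overline\Delta\eta=\varepsilon(\trace A^2)\,\eta$.
\end{lemma}

\begin{proof}
By the formulas of Weingarten and Gauss,
\[
\overline\Delta\eta=\sum_i\varepsilon_i(\nabla_{e_i}A)e_i+\varepsilon(\trace A^2)\,\eta\,.
\]
Since $\nabla_{e_i}A$ is self-adjoint, the Codazzi equation shows that the product of the sum with a tangent vector $X$ is $\sum_i\varepsilon_i\langle e_i,(\nabla_XA)e_i\rangle=X(\trace A)=0$.
\end{proof}

Now let $\varphi_u$ be a variation of a map $\varphi$. Parallel transport along the curves $u\mapsto\varphi_u(p)$ identifies $\varphi_u^{-1}TN$ isometrically with $\varphi^{-1}TN$. In this way the operator $D$ and the sections $T_r$ of $\varphi_u$ are defined on the fixed bundle $F$, whose metric does not depend on $u$. Their derivatives $\dot D$ and $\dot T_r$ vanish outside $K$. The second lemma restates the usual commutation rules for a variation (cf.\ \cite{EL, Maeta}).

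\begin{lemma}\label{Lemma-variation}
We have $\dot T_1=DV$. Moreover, $\dot D$ is a pointwise self-adjoint endomorphism of $F$, and on sections of $\varphi^{-1}TN$ it is given by
\begin{equation}\label{eq-D-dot}
(\dot DW)(X)=R^N\big(V,d\varphi(X)\big)W\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi(u,p)=\varphi_u(p)$. Under our identification, differentiation in $u$ is $\nabla^\Phi_{\partial_u}$. If $X$ is a vector field on $M$, then $\nabla^\Phi_{\partial_u}d\Phi(X)=\nabla^\Phi_Xd\Phi(\partial_u)$ because $\nabla^N$ has no torsion. This says that $\dot T_1=DV$. If $W$ is independent of $u$, that is $\nabla^\Phi_{\partial_u}W=0$, the definition of curvature gives $\nabla^\Phi_{\partial_u}\nabla^\Phi_XW=R^N(d\Phi(\partial_u),d\Phi(X))W$, which is \eqref{eq-D-dot}. From \eqref{eq-codifferential} we then obtain $\dot D\omega=-\sum_i\varepsilon_iR^N(V,d\varphi(e_i))\,\omega(e_i)$. As each $R^N(V,d\varphi(e_i))$ is skew-adjoint, $\langle\dot D\omega,W\rangle=\langle\omega,\dot DW\rangle$.
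\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-eigen}]
Fix a variation and put $b_r=\langle\dot DT_r,T_{r+1}\rangle$. We have $\dot E_r=\int_M\langle\dot T_r,T_r\rangle\,dv_g$ and $\dot T_{r+1}=D\dot T_r+\dot DT_r$. Hence, by \eqref{eq-parts},
\begin{equation}\label{eq-step}
\dot E_{r+1}=\int_M\big(\langle\dot T_r,T_{r+2}\rangle+b_r\big)\,dv_g\qquad(r\geq1)\,.
\end{equation}
The hypothesis says that $T_4=\lambda T_2$ at $u=0$, and so $T_{r+2}=\lambda T_r$ there for all $r\geq2$. Inserting this in \eqref{eq-step} and in the definition of $b_{r+1}$, and recalling that $\dot D$ is self-adjoint, we find the recurrence
\begin{equation}\label{eq-recurrence}
\dot E_{r+1}=\lambda\,\dot E_r+\int_Mb_r\,dv_g\,,\qquad b_{r+1}=\lambda\,b_r\qquad(r\geq2)\,.
\end{equation}
By induction,
\begin{equation}\label{eq-solution}
\dot E_r=\lambda^{r-2}\dot E_2+(r-2)\,\lambda^{r-3}\int_Mb_2\,dv_g\qquad(r\geq3)\,.
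\end{equation}

It remains to compute $b_2$ and $\dot E_2$. Since $\tau$ is normal, \eqref{eq-D-dot} and \eqref{eq-curvature} give
\[
\dot D\tau=-c\,\langle V,\tau\rangle\,d\varphi\,,
\]
while \eqref{eq-divergence} gives $\langle d\tau,d\varphi\rangle=-\langle\tau,\tau\rangle$. Also $\langle d\varphi,d\varphi\rangle=m$. Therefore
\[
b_1=-\langle d\varphi,\dot D\tau\rangle=mc\,\langle V,\tau\rangle\,,\qquad
b_2=\langle\dot D\tau,d\tau\rangle=c\,\langle\tau,\tau\rangle\langle V,\tau\rangle\,.
\]
Finally, \eqref{eq-step} with $r=1$, together with $\dot T_1=DV$ and \eqref{eq-parts}, yields
\[
\dot E_2=\int_M\big(\langle V,T_4\rangle+b_1\big)\,dv_g=-(\lambda-mc)\int_M\langle V,\tau\rangle\,dv_g\,.
\]
By \eqref{eq-def-tau-r}, this is the formula for $\tau_2$, and \eqref{eq-solution} becomes \eqref{eq-tau-r}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-main}]
The field $\tau=m\alpha\,\eta$ is nowhere zero, and $\langle\tau,\tau\rangle=\varepsilon m^2\alpha^2$. By Lemma~\ref{Lemma-normal}, Theorem~\ref{Th-eigen} applies with $\lambda=\varepsilon\trace A^2$. Thus $\tau_2=(\varepsilon\trace A^2-mc)\,\tau$ and, for $r\geq3$,
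\[
\tau_r=\varepsilon^r\,(\trace A^2)^{r-3}\Big(\varepsilon\,(\trace A^2)^2-mc\,\trace A^2-(r-2)m^2c\,\alpha^2\Big)\,\tau\,.
\]
Statements (i)--(iii) follow.
\end{proof}

\begin{remark}
For even $r$, the last formula is the one computed in \cite{BMOR}. The reason why \eqref{eq-recurrence} reaches it quickly is that $\dot T_r$ never has to be calculated for $r\geq2$. The same mechanism lies behind the classical Hellmann--Feynman formula for the derivative of an eigenvalue of a self-adjoint operator.
\end{remark}

\appendix
\section{}\label{Appendix}

We verify \eqref{eq-example}. Give $\mathbb C^2$ the real inner product $\langle x,y\rangle=\operatorname{Re}(x_1y_1+x_2y_2)$, which has index $2$, so that $\mathbb H^3_1=\{x:\langle x,x\rangle=-1\}$. Choose $\kappa\in\mathbb C$ with $\kappa^2=-ie^{-i\theta}/\sin\theta$ and set
\[
x(z)=\kappa\,(\cos z,\sin z)\,,\qquad\eta(z)=-e^{i\theta}x(z)\qquad(z\in\mathbb C)\,.
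\]
Then
\begin{gather*}
\langle x,x\rangle=\operatorname{Re}\kappa^2=-1\,,\qquad
\langle\eta,x\rangle=-\operatorname{Re}(e^{i\theta}\kappa^2)=0\,,\\
\langle\eta,\eta\rangle=\operatorname{Re}(e^{2i\theta}\kappa^2)=1\,.
\end{gather*}
For $w\in\mathbb C$, the vector $dx(w)=\kappa w\,(-\sin z,\cos z)$ is orthogonal to $\eta$, and the quadratic form $\langle dx(w),dx(w)\rangle=\operatorname{Re}(\kappa^2w^2)$ has signature $(1,1)$. So $x$ is a Lorentzian surface in $\mathbb H^3_1$ with unit normal $\eta$ and $\varepsilon=1$. Since $d\eta(w)=-dx(e^{i\theta}w)$, its shape operator is multiplication by $e^{i\theta}$ on $\mathbb C=\mathbb R^2$. Hence $\trace A=2\cos\theta$ and $\trace A^2=2\cos2\theta$, as claimed.

\begin{thebibliography}{99}

\bibitem{BA} J.M.~Balado-Alves. Polyharmonic hypersurfaces into complex space forms. arXiv:2310.14452.

\bibitem{BMOR-energy} V.~Branding, S.~Montaldo, C.~Oniciuc, A.~Ratto. Higher order energy functionals. {\em Adv. Math.} 370 (2020), 107236.

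\bibitem{BMOR} V.~Branding, S.~Montaldo, C.~Oniciuc, A.~Ratto. Polyharmonic hypersurfaces into pseudo-Riemannian space forms. arXiv:2106.07888. (Statements and numbering are quoted from the arXiv text.)

\bibitem{EL} J.~Eells, L.~Lemaire. Selected topics in harmonic maps. CBMS Regional Conference Series in Mathematics, 50. American Mathematical Society, Providence, RI (1983).

\bibitem{ES} J.~Eells, J.H.~Sampson. Variational theory in fibre bundles. {\em Proc. U.S.-Japan Seminar in Differential Geometry}, Kyoto (1965), 22--33.

\bibitem{LD} J.~Liu, L.~Du. Classification of proper biharmonic hypersurfaces in pseudo-Riemannian space forms. {\em Differential Geom. Appl.} 41 (2015), 110--122.

\bibitem{Maeta} S.~Maeta. The second variational formula of the $k$-energy and $k$-harmonic curves. {\em Osaka J. Math.} 49 (2012), 1035--1063; arXiv:1008.3700.

\bibitem{Magid} M.A.~Magid. Isometric immersions of Lorentz space with parallel second fundamental forms. {\em Tsukuba J. Math.} 8 (1984), 31--54.

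\bibitem{MOR} S.~Montaldo, C.~Oniciuc, A.~Ratto. Polyharmonic hypersurfaces into space forms. arXiv:1912.10790.

\bibitem{MR} S.~Montaldo, A.~Ratto. New examples of $r$-harmonic immersions into the sphere. {\em J. Math. Anal. Appl.} 458 (2018), 849--859.

\bibitem{ONeill} B.~O'Neill. Semi-Riemannian geometry with applications to relativity. Pure and Applied Mathematics, 103. Academic Press (1983).

\bibitem{Sasahara} T.~Sasahara. Biharmonic submanifolds in nonflat Lorentz 3-space forms. {\em Bull. Aust. Math. Soc.} 85 (2012), 422--432.

\bibitem{Wang} S.B.~Wang. The first variation formula for $k$-harmonic mappings. {\em Journal of Nanchang University} 13, no.~1 (1989).

\end{thebibliography}
\end{document}
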